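\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
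\newcommand{\TS}{\mathrm{TS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\title{Spectral data and nilpotent invariants for the\\ commuting scheme of orthogonal Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the ring of invariant functions on the scheme of $d$ commuting elements of $\so_n$, for all $n$ and $d$. The isomorphism is given by a Pfaffian spectral data map defined on skew-Hermitian $2\times2$ matrices of polynomials. We deduce that the kernel of the Chevalley restriction map contains nilpotent elements of arbitrarily high order. Thus the higher-dimensional Chevalley restriction theorem cannot be repaired by an infinitesimal thickening of bounded order. The proof of this uses the Borsuk--Ulam theorem.
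\end{abstract}

\section{The Chevalley restriction map for commuting schemes}

We work over $\CC$. Let $G$ be a reductive group with Lie algebra $\fg$, Cartan subalgebra $\ft$ and Weyl group $W$. The commuting scheme $\fC^d_\fg$ is the closed subscheme of $\fg^d$ cut out by the equations $[x_i,x_j]=0$. Restriction to $\ft^d$ defines a homomorphism
\[ c:\CC[\fC^d_\fg]^G\to\CC[\ft^d]^W .\]
The quotient $\fC^d_\fg\sslash G$ is the universal target for the Hitchin morphism of a $d$-dimensional variety. For this reason Chen and Ng\^o \cite{CN20,CN21} asked for its description, and conjectured that $c$ is an isomorphism.

The conjecture holds for $\GL_n$ by Vaccarino \cite{Vac} and for $\Sp_{2n}$ by Chen and Ng\^o \cite{CN21}. In both cases a determinant or a Pfaffian is viewed as a polynomial law, and yields a spectral data map inverse to $c$. For $d=2$ and any connected $G$ the conjecture is proved by Li, Nadler and Yun \cite{LNY}. Sempliner and Yang \cite{SY} have since shown that $\fC^2_\fg$ itself is normal.

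For orthogonal groups the literature is inconsistent. Song, Xia and Xu state in \cite[Theorem 1.2(1)]{SXX} that $c$ is always an isomorphism. On the other hand, the results of Witten \cite{Wit} and Etingof \cite{Eti} on two anticommuting elements of $\so_n$ imply, by Schur--Weyl duality, that a certain Gram determinant is a nonzero element of $\ker c$ when $n\geq7$ and $d$ is large. A related failure for supercommuting elements of $\so_7$ is recorded by Chang \cite{Cha}. Our results side with the latter works and contradict \cite[Theorem 1.2(1)]{SXX}. We do not claim the bare existence of a nilpotent invariant as new. The questions we address are what the quotient is, and how far it is from $\ft^d\sslash W$.

In this paper we first compute the ring of invariants for all $n$ and $d$. Let $S=\CC[X_1,\ldots,X_d]$, with the involution $X_i\mapsto-X_i$, and let $\cH$ be the space of skew-Hermitian $2\times2$ matrices over $S$. We show in Theorem \ref{main} that the Pfaffian induces an isomorphism
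\[ s:\TS^n(\cH)_{\fsl_2(S)}\xrightarrow{\ \sim\ }\CC[\fC^d_{\so_n}]^{\rO_n}, \]
whose source is the space of coinvariants in the symmetric tensors of $\cH$. The same theorem gives generators and relations for the ring, and Proposition \ref{SO} passes from $\rO_n$ to $\SO_n$.

We then prove in Theorem \ref{nilp} that for every $m$, and all large $n$ and $d$, there is a nilpotent invariant $f$ with $f^m\neq0$. Consequently no infinitesimal neighbourhood of the spectral base of order independent of $n$ and $d$ receives the Hitchin morphism (Corollary \ref{Hitchin}).

The link between the two theorems is a duality. A linear form on the ring of invariants is the same thing as a polynomial function of an even power series whose pullback along the determinant of $\cH$ has degree at most $n$. Nilpotent invariants are therefore detected by equations satisfied by determinants of skew-Hermitian matrices. High powers of them are detected by equations that fail on a product of many even polynomials, and we obtain such equations by a topological argument.

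\section{Procesi's relations}

We begin with the relations among orthogonal invariants of matrices that need not commute. They are due to Procesi \cite{Pro}. Their expression by a mixture of determinants and Pfaffians is due to Zubkov \cite{Zub} and Lopatin \cite{Lop}. We include a proof in the form that we need.

Let $F=\CC\langle X_1,\ldots,X_d\rangle$ be the free algebra and $F_+$ its augmentation ideal. Let $w\mapsto w^*$ be the anti-involution with $X_i^*=-X_i$. Denote by $\cT$ the symmetric algebra on the quotient of $F_+$ by the span of the elements $ww'-w'w$ and $w-w^*$, and by $t(w)\in\cT$ the class of $w$. If $x=(x_1,\ldots,x_d)$ is the generic tuple of skew-symmetric $n\times n$ matrices, then $w^*(x)$ is the transpose of $w(x)$. We thus have a homomorphism
\[ \pi_n:\cT\to\CC[\so_n^d]^{\rO_n},\qquad t(w)\mapsto\tr w(x). \]

Put $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $H\in M_2(F_+)$ be skew-Hermitian, that is, $H_{ij}^*=-H_{ji}$. We define elements $\tilde P_j(H)\in\cT$, homogeneous of degree $j$ in $H$, by
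\begin{equation}\label{Ptilde}
 \sum_{j\geq0}\tilde P_j(H)z^j=\exp\Big(\tfrac12\,t\big(\Tr\log(1+zJ^{-1}H)\big)\Big),
\end{equation}
where $\Tr$ is the sum of the two diagonal entries. Viewing $J$ and $H(x)$ as skew-symmetric matrices of size $2n$, we have
\begin{equation}\label{Pf}
 \sum_{j\geq0}\pi_n(\tilde P_j(H))z^j=\Pf(J+zH(x))/\Pf(J).
\end{equation}
Indeed, both sides are square roots of $\det(1+zJ^{-1}H(x))$ with constant term $1$. In particular $\pi_n(\tilde P_j(H))=0$ for $j>n$.

\begin{proposition}\label{Procesi}
The map $\pi_n$ is surjective, and its kernel is generated by the elements $\tilde P_{n+1}(H)$.
\end{proposition}

\begin{proof}
The image, the kernel and the proposed ideal are all stable under linear substitutions of the variables. By polarization we may restrict to elements that are multilinear in $X_1,\ldots,X_d$.

Put $V=\CC^n$, and regard each matrix $x_i$ as an element of $V\otimes V$, with two slots. Let $E$ be the vector space whose basis is the set of perfect matchings of the $2d$ slots. Contracting along a matching gives an invariant multilinear function on $(V\otimes V)^d$. Weyl's fundamental theorems for $\rO_n$ \cite{Weyl} say that all invariant multilinear functions arise from $E$, and that the kernel is spanned by the sums
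\begin{equation}\label{alt}
 \sum_{\sigma\in\fS_{n+1}}\sgn(\sigma)\,\mu_\sigma .
\end{equation}
Here $I=\{i_1,\ldots,i_{n+1}\}$ and $I'=\{i'_1,\ldots,i'_{n+1}\}$ are disjoint sets of slots. The matching $\mu_\sigma$ joins $i_l$ to $i'_{\sigma(l)}$, and is independent of $\sigma$ on the remaining slots.

A matching arranges the matrices in cycles. Read each cycle as a word $w$, with $X_i^*$ in place of $X_i$ when $x_i$ is traversed backwards, and multiply the resulting elements $t(w)$. This defines a surjection $\gamma$ from $E$ to the multilinear part of $\cT$, compatible with evaluation on skew-symmetric matrices. It follows that $\pi_n$ is surjective.

Exchanging the two slots of one matrix changes the sign of $\gamma$. So a multilinear $\theta\in\ker\pi_n$ has a lift $\tilde\theta\in E$ that changes sign under each such exchange. The function defined by $\tilde\theta$ depends only on the skew-symmetric parts of its arguments, hence is zero. Therefore $\tilde\theta$ is a combination of sums \eqref{alt}. There are no such sums if $d\leq n$, so $\pi_n$ is injective in degrees at most $n$.

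Consider now one sum \eqref{alt}. The fixed part of the matching arranges the matrices in some cycles and in $n+1$ paths with ends in $I\cup I'$. Let $w_1,\ldots,w_{n+1}\in F_+$ be the words read along the paths, where a path from $I$ to $I'$ is read in this direction. The image of \eqref{alt} under $\gamma$ is the product of a monomial coming from the cycles and an element $R$ coming from the paths. We set
\[ H_l=\begin{pmatrix}0&w_l\\-w_l^*&0\end{pmatrix},\qquad
\begin{pmatrix}w_l-w_l^*&0\\0&0\end{pmatrix}\qquad\text{or}\qquad
\begin{pmatrix}0&0\\0&w_l-w_l^*\end{pmatrix}, \]
according as the $l$th path joins $I$ to $I'$, $I$ to $I$, or $I'$ to $I'$. Let $R'$ be the coefficient of $z_1\cdots z_{n+1}$ in $\tilde P_{n+1}(\sum z_lH_l)$. It lies in the span of the elements $\tilde P_{n+1}(H)$, so it suffices to prove that $R=\pm R'$.

We evaluate on matrices of an arbitrary size $n'$. In the exterior algebra on $e_1,\ldots,e_{n'},f_1,\ldots,f_{n'}$, put $\omega=\sum e_if_i$. Let $\langle\alpha\rangle$ be the ratio of the top components of $\alpha\exp\omega$ and $\exp\omega$. Then
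\[ \langle e_{a_1}f_{b_1}\cdots e_{a_l}f_{b_l}\rangle=\det(\delta_{a_i,b_j}). \]
The Pfaffian is the top component of the exponential of a $2$-form. Hence \eqref{Pf} gives $\pi_{n'}(R')=\langle\eta_1\cdots\eta_{n+1}\rangle$, where in the three cases $\eta_l$ is
\[ \sum w_l(x)_{ab}\,e_af_b,\qquad \sum w_l(x)_{ab}\,e_ae_b\qquad\text{or}\qquad\sum w_l(x)_{ab}\,f_af_b. \]
Expanding the determinant gives $\pi_{n'}(R')=\pm\pi_{n'}(R)$. For $n'$ large the map $\pi_{n'}$ is injective in the degree under consideration, and so $R=\pm R'$.
\end{proof}

\section{Determinants of skew-Hermitian matrices}

This section makes no reference to invariant theory. We first fix a convention. If $E$ is a graded vector space with finite-dimensional pieces, then $\hat E$ denotes its completion and $E^\vee$ its graded dual. A \emph{polynomial} on $\hat E$ is a polynomial function of finitely many coordinates. The space $\TS^n(E)=(E^{\otimes n})^{\fS_n}$ is the recipient of the universal polynomial law $v\mapsto v^{\otimes n}$ of degree $n$ \cite{Roby}. Its graded dual is the space of homogeneous polynomials of degree $n$ on $\hat E$.

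Let $S=\CC[X_1,\ldots,X_d]$, and let $\tau$ be the involution $X_i\mapsto-X_i$. We write $S=S^+\oplus S^-$ for the decomposition into even and odd polynomials, and $\fm\subset S^+$ for the even polynomials without constant term. For a matrix $g$ over $S$ or $\hat S$, let $g^*$ be the transpose of $\tau(g)$. The space $\cH=\{H\in M_2(S)\mid H^*=-H\}$ consists of the matrices
\[ H=\begin{pmatrix}b_1&b_0+a\\ b_0-a&b_2\end{pmatrix},\qquad a\in S^+,\quad b_0,b_1,b_2\in S^-. \]
We have
\[ \det H=a^2-b_0^2+b_1b_2\in S^+ .\]
Let $\cH_+\subset\cH$ be the subspace where $a\in\fm$, so that $\cH=\CC J\oplus\cH_+$. For $H\in\hat\cH_+$ we have
\[ \det(J+H)=1+2a+\det H .\]

The group $\SL_2(\hat S)$ acts on $\hat\cH$ by $H\mapsto gHg^*$, and the Lie algebra $\fsl_2(S)$ acts on $\cH$ accordingly. Let $\Gamma\subset\SL_2(\hat S)$ be the subgroup of matrices with constant term $1$. Square roots of series with constant term $1$ are always given by the binomial series.

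\begin{lemma}\label{normal}
Every $H\in J+\hat\cH_+$ lies in the $\Gamma$-orbit of $wJ$, where $w=\sqrt{\det H}$.
\end{lemma}

\begin{proof}
The matrix $h=HJ^{-1}$ has constant term $1$ and is fixed by the anti-automorphism $y\mapsto Jy^*J^{-1}$. The same is then true of $g=\sqrt h$. Hence $Jg^*=gJ$ and $gJg^*=g^2J=H$. We have $\det g=w$, which is even. So $g_1=w^{-1/2}g$ lies in $\Gamma$, and $H=g_1(wJ)g_1^*$.
\end{proof}

The next proposition says that a product of many even polynomials need not be a limit of determinants. The idea of using Stiefel--Whitney classes to make odd polynomials vanish on a real subspace is known from topological proofs of Birch's theorem; see \cite{BIT}.

\begin{proposition}\label{BU}
Let $m\geq1$ and $d=8m^4+2$. There are $u_1,\ldots,u_m\in\fm$ and a homogeneous polynomial $\varphi$ on $\hat\fm$ such that
\[ \varphi(\det H)=0\ \text{ for all }H\in\hat\cH_+,\qquad\text{and}\qquad\varphi(u_1\cdots u_m)\neq0. \]
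\end{proposition}

\begin{proof}
Put $K=2m^2$ and $M=4m^4$. Write $\RR^d=\RR^{M+1}\oplus\RR^{M+1}$, and let $q_1$ and $q_2$ be the sums of the squares of the coordinates in the two summands. With $\zeta$ a primitive $m$th root of unity, we take
\[ u_l=q_1-\zeta^lq_2,\qquad f=u_1\cdots u_m=q_1^m-q_2^m .\]
Let $\fm_K$ be the finite-dimensional quotient of $\hat\fm$ by the terms of degree greater than $K$. Let $\Sigma\subset\fm_K$ be the set of the images of the determinants of elements of $\hat\cH_+$. It is a constructible cone. Its ideal is therefore homogeneous, and its Zariski closure is its closure in the usual topology. So it suffices to show that $f$ is not a limit of elements of $\Sigma$.

Let $v$ and $v'$ be real unit vectors in the first and in the second summand. For $h\in\hat S$ put $h|_{v,v'}=h(xv+yv')\in\CC[[x,y]]$. Whatever $v$ and $v'$ are, we have
\[ f|_{v,v'}=x^{2m}-y^{2m}. \]

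We claim that for each $H\in\hat\cH_+$ we can choose $v,v'$ so that $b_0|_{v,v'}$ and $b_1|_{v,v'}$ vanish modulo $(x,y)^{K+1}$. The coefficient of $x^iy^j$ in these series is homogeneous of degree $i$ in $v$ and of degree $j$ in $v'$. It is zero unless $i+j$ is odd. There are $m^2(m^2+1)/2$ pairs with $i$ odd, $j$ even and $i+j\leq K$, and as many with the parities exchanged. Taking real and imaginary parts for both series, we obtain $e=2m^2(m^2+1)$ real functions that are odd in $v$ and even in $v'$, and $e$ that are even in $v$ and odd in $v'$.

Together these functions form a section of $L_1^{\oplus e}\oplus L_2^{\oplus e}$ over $\RR\mathrm P^M\times\RR\mathrm P^M$, where $L_1,L_2$ are the tautological line bundles. The top Stiefel--Whitney class of this bundle is $\alpha_1^e\alpha_2^e$. It is nonzero in $\mathbb F_2[\alpha_1,\alpha_2]/(\alpha_1^{M+1},\alpha_2^{M+1})$ because $e\leq M$. Hence the section has a zero, which proves the claim. For such $v,v'$ we have
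\[ (\det H)|_{v,v'}\equiv(a|_{v,v'})^2\pmod{(x,y)^{K+1}},\qquad a|_{v,v'}\in(x,y)^2 .\]

Suppose now that $\det H_\nu$ tends to $f$ in $\fm_K$. Choose $v_\nu,v'_\nu$ for $H_\nu$ as in the claim. These vectors stay in a compact set, so the restrictions of $\det H_\nu-f$ tend to zero modulo $(x,y)^{K+1}$. We obtain series $a_\nu\in(x,y)^2$ such that $g_\nu=a_\nu^2$ tends to $g=x^{2m}-y^{2m}$ modulo $(x,y)^{K+1}$.

In $B=\CC[x,y]/(x,y)^K$, the ideal generated by the two partial derivatives of $g_\nu$ is contained in $a_\nu B$. Since $a_\nu$ kills $(x,y)^{K-2}$, the codimension of this ideal is at least
\[ \binom{K+1}2-\binom{K-1}2=2K-1=4m^2-1 .\]
This codimension is the corank of a linear map $B^2\to B$ that depends continuously on $g_\nu$, so it cannot drop in the limit. But the partial derivatives of $g$ generate $(x^{2m-1},y^{2m-1})$, whose codimension is at most $(2m-1)^2<4m^2-1$. This is a contradiction.
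\end{proof}

\section{Spectral data map for orthogonal groups}

Let $G=\rO_n$ and let $A$ be the coordinate ring of $\fC^d_{\so_n}$, with its natural grading. The universal commuting tuple defines a homomorphism $p:S\to M_n(A)$, and $p(\tau h)$ is the transpose of $p(h)$. Applying $p$ to the four entries of $H\in\cH$ gives a skew-symmetric matrix $p(H)$ of size $2n$. We put
\[ P(H)=\Pf(p(H))/\Pf(p(J)). \]
This is a polynomial law on $\cH$, homogeneous of degree $n$.

The law $P$ takes values in $A^G$, because $g\in\rO_n$ acts on $p(H)$ through a matrix of determinant $(\det g)^2=1$. For $\xi\in\fsl_2(S)$, the derivative of $P$ along $\xi$ is $\tr p(\Tr\xi)\cdot P=0$. Therefore $P$ defines a graded linear map
\[ s:\TS^n(\cH)_{\fsl_2(S)}\to A^G,\qquad s(H^{\otimes n})=P(H), \]
where the subscript denotes coinvariants. We call $s$ the \emph{spectral data map}. It is the orthogonal counterpart of the map of \cite{CN21}, in which $S^+$ plays the role of $\cH$.

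To describe the multiplication, let $\cP=\Sym(\fm)$. We write $t(u)$ for the generator corresponding to $u\in\fm$, and give it the degree of $u$. Let $\pi:\cP\to A^G$ be the homomorphism with $\pi(t(u))=\tr p(u)$. For $u\in\hat\fm$ we define the formal norm
\[ \rN(1+u)=\exp\big(\tfrac12\,t(\log(1+u))\big)=\sum_{j\geq0}\rN_j(u)\in\hat\cP, \]
where $\rN_j(u)$ is homogeneous of degree $j$ in $u$. The norm is multiplicative on the group $1+\hat\fm$. Its image under $\pi$ is the square root of $\det p(1+u)$ considered in \cite{SXX}. Finally, for $H\in\cH_+$ we define $P_j(H)\in\cP$ by
\[ \rN(\det(J+zH))=\sum_{j\geq0}P_j(H)z^j .\]

\begin{theorem}\label{main}
For all $n$ and $d$, the spectral data map
\[ s:\TS^n(\cH)_{\fsl_2(S)}\to\CC[\fC^d_{\so_n}]^{\rO_n} \]
is an isomorphism. As an algebra, $\CC[\fC^d_{\so_n}]^{\rO_n}$ is the quotient of $\cP$ by the ideal generated by the elements $P_{n+1}(H)$ with $H\in\cH_+$.
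\end{theorem}

We first prove the second assertion. We then rewrite it in dual form, and the first assertion will follow from Lemma \ref{normal}.

\begin{proposition}\label{presentation}
The map $\pi$ is surjective, and its kernel is generated by the elements $P_{n+1}(H)$. Moreover, for $H\in\hat\cH_+$ we have
\begin{equation}\label{PN}
 P(J+H)=\pi\big(\rN(\det(J+H))\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal J\subset\CC[\so_n^d]$ be the ideal of the commuting scheme. Since $G$ is linearly reductive, $A^G=\CC[\so_n^d]^G/\mathcal J^G$. For the same reason, $\mathcal J^G$ consists of the sums $\sum\tr([x_i,x_j]Y_{ij})$, where the $Y_{ij}:\so_n^d\to\so_n$ are equivariant polynomial maps.

For such a map $Y$, the function $\tr(x_{d+1}Y)$ is an invariant of $d+1$ matrices that is linear in the last one. By Proposition \ref{Procesi}, it is a combination of functions $\tr(x_{d+1}w(x))$ with coefficients in $\CC[\so_n^d]^G$. It follows that $\mathcal J^G$ is the image under $\pi_n$ of the ideal of $\cT$ generated by the elements $t([X_i,X_j]w)$.

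The quotient of $\cT$ by this ideal is the symmetric algebra on $(\fm\oplus S^-)/S^-=\fm$, which is $\cP$. Every element of $\cH_+$ lifts to a skew-Hermitian matrix over $F_+$. Over the commutative ring $S$ we have
\[ \Tr\log(1+zJ^{-1}H)=\log\det(J+zH). \]
By \eqref{Ptilde}, the image of $\tilde P_j(H)$ in $\cP$ is therefore $P_j(H)$. The statement now follows from Proposition \ref{Procesi} and \eqref{Pf}.
\end{proof}

To a linear form $\lambda\in\cP^\vee$ we attach the function
\[ \Phi_\lambda(u)=\lambda(\rN(1+u)),\qquad u\in\hat\fm .\]
The map $\lambda\mapsto\Phi_\lambda$ is a bijection from $\cP^\vee$ to the space of polynomials on $\hat\fm$. Indeed, $\lambda\mapsto\lambda(\exp t(v))$ is the usual identification of the graded dual of a symmetric algebra with the polynomials in $v$. The substitution $v=\frac12\log(1+u)$ is a polynomial automorphism of every truncation of $\hat\fm$. We regard $(A^G)^\vee$ as a subspace of $\cP^\vee$ by means of $\pi$.

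\begin{proposition}\label{criterion}
A form $\lambda\in\cP^\vee$ belongs to $(A^G)^\vee$ if and only if the polynomial
\[ H\mapsto\Phi_\lambda(2a+\det H) \]
on $\hat\cH_+$ has degree at most $n$.
\end{proposition}

\begin{proof}
The polynomial in question is $\lambda(\rN(\det(J+H)))$. If $\lambda\in(A^G)^\vee$, then it equals $\lambda(P(J+H))$ by \eqref{PN}, and so has degree at most $n$.

Conversely, assume that the degree is at most $n$. Let $H\in\cH_+$ and $u\in\hat\fm$, and put $w=\sqrt{1+u}$. We have $w(J+zH)=J+H_z$, where
\[ H_z=(w-1)J+zwH\in\hat\cH_+ \]
is an affine function of $z$. Taking determinants and using the multiplicativity of $\rN$, we see that
\[ \lambda\big(\rN(1+u)\,\rN(\det(J+zH))\big)=\lambda\big(\rN(\det(J+H_z))\big) \]
has degree at most $n$ in $z$. Its coefficient of $z^{n+1}$ is $\lambda(\rN(1+u)P_{n+1}(H))$, which is therefore zero for all $u$.

This says that the form $\lambda'(y)=\lambda(yP_{n+1}(H))$ has $\Phi_{\lambda'}=0$, so $\lambda'=0$. Thus $\lambda$ vanishes on the ideal generated by the $P_{n+1}(H)$, and this ideal is $\ker\pi$.
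\end{proof}

To finish the proof of Theorem \ref{main}, we show that the transpose of $s$ is bijective. It sends $\lambda\in(A^G)^\vee$ to $\lambda\circ P$. Its target is the space of homogeneous polynomials $\Psi$ of degree $n$ on $\hat\cH$ that are killed by $\fsl_2(S)$.

By \eqref{PN} we have $\Phi_\lambda(u)=\lambda(P(\sqrt{1+u}\,J))$, so the transpose is injective. Now let $\Psi$ be given. On each truncation of $\hat\cH$ the group $\Gamma$ acts through a unipotent group whose Lie algebra kills $\Psi$, so $\Psi$ is $\Gamma$-invariant. Define $\lambda\in\cP^\vee$ by $\Phi_\lambda(u)=\Psi(\sqrt{1+u}\,J)$. By Lemma \ref{normal},
\[ \Phi_\lambda(2a+\det H)=\Psi(J+H)\qquad\text{for }H\in\hat\cH_+ .\]
The right side has degree at most $n$, so $\lambda\in(A^G)^\vee$ by Proposition \ref{criterion}. The polynomials $\lambda\circ P$ and $\Psi$ are homogeneous of degree $n$ and agree on $J+\hat\cH_+$. They are therefore equal, and the theorem is proved. \qed

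\medskip

For odd $n$ the groups $\rO_n$ and $\SO_n$ have the same invariants. For even $n$ the additional invariants cause no difficulty; compare \cite[Section 4]{SXX}.

\begin{proposition}\label{SO}
If $n=2r$, then $A^{\SO_n}=A^{\rO_n}\oplus A^-$, where the polynomial law $b\mapsto\Pf p(b)$ identifies $\TS^r(S^-)$ with $A^-$.
\end{proposition}

\begin{proof}
Let $A^-$ be the subspace of $A$ on which $\rO_n$ acts by the determinant. By the first fundamental theorem for $\SO_n$ \cite{Weyl}, it is spanned by contractions involving one copy of the volume form. The $n$ slots of that form are joined in pairs by words. Hence $A^-$ is generated over $A^{\rO_n}$ by the elements $\Pf p(b)$ with $b\in S^-$.

For $w\in1+\hat\fm$ we have
\[ \Pf p(w^2b)=\det p(w)\,\Pf p(b)=\pi(\rN(w^2))\,\Pf p(b). \]
The homogeneous components of the elements $\rN(w^2)$ span $\cP$, since $\lambda\mapsto\Phi_\lambda$ is injective. So $\TS^r(S^-)\to A^-$ is surjective. On $\ft^d=(\CC^d)^r$, the function $\Pf p(b)$ is a fixed nonzero multiple of $b(y_1)\cdots b(y_r)$. Hence the map is also injective.
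\end{proof}

\section{Nilpotent invariants}

We keep $G=\rO_n$ and put $r=\lfloor n/2\rfloor$. We identify $\ft^d$ with $(\CC^d)^r$, so that $\CC[\ft^d]^W=\TS^r(S^+)$. At the point $(y_1,\ldots,y_r)$, the matrix $p(u)$ for $u\in\fm$ has the eigenvalues $u(y_1),\ldots,u(y_r)$, each taken twice, together with $0$ if $n$ is odd. Therefore
\[ c\big(\pi(\rN(1+u))\big)=(1+u)^{\otimes r}. \]
This shows that $c$ is surjective, that $\pi(\rN_j(u))\in\ker c$ for $j>r$, and that a form $\lambda$ factors through $c$ exactly when $\deg\Phi_\lambda\leq r$.

The kernel of $c$ is the nilradical of $A^G$. Indeed, a commuting tuple and the tuple of its semisimple parts give the same value to each $\tr p(u)$, and the second tuple is conjugate into $\ft^d$.

The nilradical is thus dual to the difference between the two conditions
\[ \deg\Phi(2a+\det H)\leq n\qquad\text{and}\qquad\deg\Phi\leq r .\]
As a first illustration, let $j\leq d$, and let $\Phi(u)$ be the determinant of the quadratic part of $u$ in the variables $X_1,\ldots,X_j$. The quadratic part of $\det H$ has rank at most $3$. Hence $\Phi(2a+\det H)$ has degree at most $j+3$, while $\Phi$ has degree $j$. It follows that
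\[ \pi(\rN_j(X_1^2+\cdots+X_j^2))\neq0\qquad\text{for }j\leq\min(d,n-3). \]
For $n\geq7$ and $d>r$ we may take $j=r+1$. So the bound $\deg\pi(\rN)\leq r$ asserted in \cite[Lemma 3.3]{SXX} fails already for $n=7$ and $d=4$; we have not traced the error in its proof. The number $n-3$ agrees with the results of Witten and Etingof \cite{Wit,Eti}, according to which the quadratic invariant of two anticommuting elements of $\so_n$ has a nonzero $(n-3)$rd power and a zero $(n-2)$nd power.

Replacing the determinant $\Phi$ by the polynomial of Proposition \ref{BU} gives much more.

\begin{theorem}\label{nilp}
For every $m\geq1$ there is an integer $n_0$ with the following property. If $n\geq n_0$ and $d\geq8m^4+2$, then $\CC[\fC^d_{\so_n}]^{\rO_n}$ contains a nilpotent element $f$ with $f^m\neq0$. In particular $(\ker c)^m\neq0$, both for $\rO_n$ and for $\SO_n$.
\end{theorem}

\begin{proof}
The ring of invariants for $d$ matrices embeds in the one for $d+1$ matrices, a retraction being given by $x_{d+1}=0$. So we may assume $d=8m^4+2$. Let $u_1,\ldots,u_m$ and $\varphi$ be as in Proposition \ref{BU}, and let $D\geq1$ be the degree of $\varphi$. We take $n_0=4D$.

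The polynomial $\varphi(2a+\det H)$ on $\hat\cH_+$ has degree at most $2D$. Its component of degree $2D$ is $\varphi(\det H)=0$. So its degree is at most $2D-1$. Choose a linear polynomial $\psi$ on $\hat\fm$ with $\psi(u_1\cdots u_m)\neq0$. For $n\geq n_0$ we put
\[ \Phi=\varphi^2\,\psi^{\,r+1-2D}. \]
This polynomial is homogeneous of degree $r+1$, and
\[ \deg\Phi(2a+\det H)\leq2(2D-1)+2(r+1-2D)=2r\leq n .\]
By Proposition \ref{criterion}, we have $\Phi=\Phi_\lambda$ for some $\lambda\in(A^G)^\vee$.

The multiplicativity of $\rN$ gives
\[ \lambda\Big(\prod_{l=1}^m\rN(1+z_lu_l)\Big)=\Phi\Big(\prod_{l=1}^m(1+z_lu_l)-1\Big). \]
We compare the coefficients of $(z_1\cdots z_m)^{r+1}$. On the right, the argument of $\Phi$ has degree one in each $z_l$, and its coefficient of $z_1\cdots z_m$ is $u_1\cdots u_m$. We obtain
\[ \lambda\big(\rN_{r+1}(u_1)\cdots\rN_{r+1}(u_m)\big)=\Phi(u_1\cdots u_m)\neq0 .\]
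So the elements $f_l=\pi(\rN_{r+1}(u_l))$ of $\ker c$ have a nonzero product. The coefficient of $\alpha_1\cdots\alpha_m$ in $(\sum\alpha_lf_l)^m$ is $m!\,f_1\cdots f_m$. Hence a suitable linear combination $f$ of the $f_l$ has $f^m\neq0$. This $f$ is nilpotent, and it is also an invariant of $\SO_n$.
\end{proof}

We return to the Hitchin morphism. Let $X$ be an abelian variety of dimension $d$. The Hitchin base for $\rO_n$ is the affine space
\[ \mathcal A_X=\bigoplus_{i=1}^rH^0(X,\Sym^{2i}\Omega^1_X). \]
The spectral base $\mathcal B_X\subset\mathcal A_X$ of \cite{CN20} is the image of $\ft^d\sslash W$.

\begin{corollary}\label{Hitchin}
Let $m$, $n$ and $d$ be as in Theorem \ref{nilp}. The Hitchin morphism from the stack of $\rO_n$-Higgs bundles on $X$ does not factor through the subscheme of $\mathcal A_X$ defined by the $m$th power of the ideal of $\mathcal B_X$.
\end{corollary}

\begin{proof}
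The Higgs fields on the trivial bundle form the scheme $\fC^d_{\so_n}$. On it, the Hitchin morphism is given by the coefficients of the characteristic polynomial of $\sum\alpha_ix_i$, viewed as polynomials in the $\alpha_i$. These coefficients generate the same algebra as those of the traces $\tr(\sum\alpha_ix_i)^j$. The latter are nonzero multiples of the traces of all monomials in the $x_i$. So $\CC[\mathcal A_X]\to A^G$ is surjective. The ideal of $\mathcal B_X$ is the inverse image of $\ker c$, and Theorem \ref{nilp} applies.
\end{proof}

Our argument gives no useful bound for $n_0$, and it requires $d$ to grow with $m$. We do not know whether, for a fixed $d$, the order of nilpotency stays bounded as $n$ grows.

\end{document}
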